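\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\inj}{\chi'_{\rm inj}}

\begin{document}

\title{Injective edge-coloring of bipartite subcubic graphs with five colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The injective chromatic index $\inj(G)$ of a graph $G$ is the least number of induced star forests into which the edges of $G$ can be partitioned. We prove that $\inj(G)\le 5$ for every bipartite graph $G$ with maximum degree at most $3$. The bound is sharp and settles a conjecture posed by Ferdjallah, Kerdjoudj and Raspaud in 2019. We also show that every graph with $m$ edges and maximum degree $\Delta$ has an induced star forest with at least $m/\binom{\Delta+1}{2}$ edges, which is sharp for every $\Delta$.

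\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C15, 05C35.}\\
{\small{\em Key words and phrases}: injective edge-coloring, induced star forest, subcubic graph, critical graph.}
\end{abstract}

\section{Introduction}
\subsection{Notation and definitions}

Graphs are finite and simple unless they are called multigraphs. We write $[n]$ for $\{1,\ldots,n\}$, $G[A]$ for the subgraph of $G$ induced by $A$, and $A+v$, $A-v$ for $A\cup\{v\}$, $A\setminus\{v\}$. A graph is {\em subcubic} if its maximum degree is at most $3$. It is {\em $4$-critical} if it is not $3$-colorable but all its proper subgraphs are. Such a graph is $2$-connected and has minimum degree at least $3$.

Two edges of $G$ {\em conflict} if they lie in a common triangle, or if they are disjoint and joined by an edge. An edge-coloring is {\em injective} if conflicting edges get different colors. Equivalently, every color class is the edge set of an induced star forest. The {\em injective chromatic index} $\inj(G)$ is the least number of colors in such a coloring.

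\subsection{Previous results}

Injective edge-colorings were introduced by Cardoso, Cerdeira, Cruz and Dominic~\cite{CCCD}. Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU} studied the same parameter under the name induced star arboricity. Ferdjallah, Kerdjoudj and Raspaud~\cite{FKR} proved that six colors suffice for bipartite subcubic graphs. They conjectured that six colors suffice for all subcubic graphs, and that one color can be saved in the bipartite case.

\begin{conjecture}[\cite{FKR}]\label{c:bip}
If $G$ is bipartite and subcubic, then $\inj(G)\le 5$.
\end{conjecture}

Kostochka, Raspaud and Xu~\cite{KRX} proved that $\inj(G)\le 7$ for every subcubic $G$. Using the Four Color Theorem, they confirmed Conjecture~\ref{c:bip} for planar graphs, where four colors suffice. They also showed that $\inj(G)\le\lceil 27\Delta\ln\Delta\rceil$ for bipartite graphs of maximum degree $\Delta\ge 2$. Further results can be found in the paper of Bradshaw, Clow and Xu~\cite{BCX} and in Cranston's survey~\cite{Cr}, which lists Conjecture~\ref{c:bip}.

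For arbitrary graphs of maximum degree $\Delta\ge 4$, Tian and Wang~\cite{TW} obtained the bound $2(\Delta-1)^2-\Delta+3$. For $\Delta\ge 1275$, the theorem of Cheng and Wang~\cite{CW} on the strong chromatic index gives $\frac54\Delta^2$. Complete graphs are expected to be extremal.

\begin{conjecture}[\cite{TW}]\label{c:TW}
If $G$ has maximum degree $\Delta$, then $\inj(G)\le\binom{\Delta+1}{2}$.
\end{conjecture}

\subsection{Our results}

Our main result is a proof of Conjecture~\ref{c:bip}.

\begin{theorem}\label{t:main}
For every bipartite subcubic graph $G$, $\quad\inj(G)\le 5$.
\end{theorem}

As shown in~\cite{FKR}, five colors may be needed. For example, join $x_i$ to $y_i,y_{i+1},y_{i+2}$ for each $i\in\mathbb Z_5$. Then the five edges $x_iy_i$ pairwise conflict.

We do not settle Conjecture~\ref{c:TW}. However, it predicts that every graph has a large induced star forest, and we confirm this prediction for all $\Delta$.

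\begin{theorem}\label{t:forest}
Every graph with $m$ edges and maximum degree $\Delta\ge 1$ has an induced star forest with at least $m/\binom{\Delta+1}{2}$ edges.
\end{theorem}

This bound is attained by disjoint unions of copies of $K_{\Delta+1}$.

To prove Theorem~\ref{t:main}, we split one part of $G$ into sets $A$ and $B$. Apart from a local correction, the edges at $A$ get two colors and the edges at $B$ get the other three. It would be natural to give all edges at a vertex of $A\cup B$ the same color, but for the Heawood graph this takes seven colors. We therefore use stars centered in both parts, and we choose $A$ by a potential function that takes such stars into account.

Choosing a partition by a potential goes back to Lov\'asz~\cite{Lo}. Moving vertices in and out of odd cycles until a component is met twice is a technique of Catlin~\cite{Ca}, developed by Rabern~\cite{Ra} and by Kostochka, Rabern and Stiebitz~\cite{KRS}. Liu, Wang and Shao~\cite{LWS} recently used a form of it for strong edge-coloring. To color the edges at $B$ we use the bound of Kostochka and Yancey~\cite{KY} on the size of $4$-critical graphs.

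We construct the partition in Section~2 and describe the critical graphs that it can contain in Section~3. Theorems~\ref{t:main} and~\ref{t:forest} are proved in Sections~4 and~5.

\section{Partitioning one part of a cubic bipartite graph}

\subsection{Points and lines}

In this section $G$ is a cubic bipartite graph with parts $X$ and $Y$. We call the vertices in $X$ {\em points} and those in $Y$ {\em lines}, and we write a line as the set of its three neighbors. Distinct lines may consist of the same points. Edges $xy$ and $x'y'$, where $x,x'\in X$, conflict exactly when
\begin{equation}\label{e:conf}
x\ne x',\qquad y\ne y',\qquad\mbox{and}\qquad (x\in y'\ \mbox{ or }\ x'\in y).
\end{equation}

Let $\Gamma$ be the $6$-regular multigraph on $X$ in which two points are joined by one edge for each line containing both. Adjacency of points always refers to $\Gamma$. By~\eqref{e:conf}, edges of $G$ can conflict only if their points are adjacent. A point is {\em full} if it has six distinct neighbors. Thus a full point shares at most one line with any other point.

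For $A\subseteq X$, let $e(A)$ be the number of edges of $\Gamma[A]$, and let $d_A(v)$ be the number of edges of $\Gamma$ from $v$ to $A$. The components of $\Gamma[A]$ are called {\em components of $A$}. A component is {\em flat} if it is a triangle without multiple edges whose points form a line. A {\em bad cycle} is a component that is an odd cycle and is not flat. Let $\tau(A)$ and $\beta(A)$ be the numbers of flat components and of bad cycles. Put
$$\Phi(A)=2|A|-e(A)+\tau(A),\qquad \Psi(A)=3|A|-3\beta(A)-2\tau(A).$$
We call $A$ {\em extremal} if it maximizes $\Phi$ and, subject to this, maximizes $\Psi$.

\subsection{Extremal sets}

\begin{lemma}\label{l:ext}
Let $A$ be extremal. Then\\
(a) $d_A(v)\le 2$ for every $v\in A$;\\
(b) $d_A(v)\ge 2$ for every $v\notin A$, and if $d_A(v)=2$, then $A+v$ is extremal and $v$ lies on a bad cycle of $A+v$;\\
(c) if $t$ lies on a bad cycle of $A$, then $A-t$ is extremal.
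\end{lemma}

\noindent{\bf Proof.} A point $v\in A$ with $d_A(v)\ge3$ is not in a flat component, so deleting it increases $\Phi$. This proves (a). Deleting a point of a bad cycle changes neither $\Phi$ nor $\Psi$, which proves (c).

For (b), suppose $v\notin A$ and $d_A(v)\le2$. Let $v$ have neighbors in exactly $j$ flat components, so that $j\le2$. Delete one neighbor of $v$ from each of them, which decreases $\Phi$ by $j$. Then add $v$, which increases $\Phi$ by at least $2-(d_A(v)-j)\ge j$. By the maximality of $\Phi$, we have $d_A(v)=2$, the value of $\Phi$ is unchanged, and no new flat component appears.

If $j\ge1$, then $v$ has degree at most $1$ in the new set, so $\beta$ has not grown. Hence $\Psi$ has grown by at least $3(1-j)+2j>0$, a contradiction. So $j=0$. Now $\Psi(A+v)>\Psi(A)$ unless the component of $v$ is a bad cycle, in which case $\Psi(A+v)=\Psi(A)$. \qed

\medskip
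A point $v\notin A$ with $d_A(v)=2$ is called {\em tight}. By Lemma~\ref{l:ext}(b), its neighbors in $A$ are the two ends of a path component of $A$, and we say that $v$ {\em closes} this path. The resulting cycle is not flat, so the two ends lie on different lines through $v$. These two lines are the {\em sides} of $v$. The third line through $v$ is disjoint from $A$ and is called the {\em port} of $v$. A point on two lines disjoint from $A$ would contradict this description. Hence
\begin{equation}\label{e:disj}
\mbox{\em the lines contained in $X\setminus A$ are pairwise disjoint.}
\end{equation}
A point $t$ on a bad cycle of $A$ is tight for $A-t$, so it also has two sides and a port. Its sides correspond to the two edges of the cycle at $t$.

A {\em tetrahedron} is a set of four pairwise adjacent points, no three of which form a line.

\begin{lemma}\label{l:two}
Let $A$ be extremal, and let $v,v'$ be distinct tight points, at least one of which is full.\\
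(a) If $v$ and $v'$ close the same path $P$, then $V(P)\cup\{v,v'\}$ is a tetrahedron.\\
(b) The point $v'$ does not lie on a side of $v$.
\end{lemma}

\noindent{\bf Proof.} For (a), assume that $v$ is full, and let $e,e'$ be the ends of $P$. The set $A'=A+v-e$ is extremal, so $d_{A'}(v')\ge2$. Hence $v'$ is adjacent to $v$. As $v$ is full, $v'$ is tight for $A'$, and so $v$ and $e'$ are the ends of the path $P+v-e$. They are adjacent, so $P=ee'$. By Lemma~\ref{l:ext}(b) for $A$ and $A'$, none of $\{v,e,e'\}$, $\{v',e,e'\}$, $\{v,v',e'\}$ is a line. Interchanging $e$ and $e'$ gives the same for $\{v,v',e\}$.

If $v'$ lies on a side of $v$, then $v$ and $v'$ close the same path and form a line with one of its ends. This contradicts (a). \qed

\medskip
Let $\mu(A)$ be the number of pairs of points of $X\setminus A$ that are joined by more than one edge. An extremal set is {\em optimal} if it maximizes $\mu$ among extremal sets. Deleting a point that is not full from a bad cycle increases $\mu$. So in an optimal set all points on bad cycles are full, and optimality is preserved when we delete such a point or add a full tight point. Applying Lemmas~\ref{l:ext}(b) and~\ref{l:two}(b) to $A-t$, we obtain the following.
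\begin{equation}\label{e:deg}
\parbox{0.85\textwidth}{\em Let $t$ lie on a bad cycle of an optimal set $A$, and let $v\notin A$. If $v$ is on the port of $t$, then $d_A(v)\ge3$. If $v$ is on a side of $t$, then $d_A(v)\ge4$.}
\end{equation}

\subsection{Eliminating wild lines}

An optimal set is {\em admissible} if each of its bad cycles is a triangle contained in a tetrahedron. Admissible sets exist, since we may delete one point from every bad cycle of an optimal set. A line is {\em wild} if it contains at least two full tight points. By Lemma~\ref{l:two}(b), it is then the port of each of them.

\begin{lemma}\label{l:wild}
Some admissible set has no wild lines.
\end{lemma}

\noindent{\bf Proof.} Suppose that the least number of wild lines of an admissible set is $w>0$. Call an admissible set with exactly $w$ wild lines {\em best}. In the next two claims, $A$ is a best set, $x$ is a full tight point on a wild line, $P$ is the path that $x$ closes, and $C=P+x$ is the corresponding bad cycle of $A+x$.

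\begin{claim}\label{cl:1}
The set $A+x$ has fewer than $w$ wild lines, and $C$ is not contained in a tetrahedron. For every $t\in V(P)$, the set $A+x-t$ is best, and the port of $t$ is one of its wild lines.
\end{claim}

Adding $x$ creates no tight points and leaves none on the port of $x$. So $A+x$ has fewer than $w$ wild lines. It is optimal and cannot be admissible, so $C$ is not in a tetrahedron. By~\eqref{e:deg}, deleting $t$ creates tight points only on the port of $t$, and this line is their port too. Thus no other line becomes wild. Since $A+x-t$ is admissible, the claim follows.

\medskip
A {\em shadow} of $t\in V(P)$ is a full point $b\notin A+x$ that lies on a side of $t$ and has exactly four neighbors in $A+x$. These must be $t$, the two neighbors of $t$ on $C$, and a point that is neither on $C$ nor in a flat component. We call $t\in V(P)$ {\em allowed} if $C$ is a triangle or $t$ has no shadow.

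\begin{claim}\label{cl:2}
Among any three consecutive points of $P$, at least one is allowed.
\end{claim}

Here $|C|\ge5$. Let $t_0,\ldots,t_4$ be consecutive on $C$, with $t_1,t_2,t_3$ on $P$, and suppose that $t_i$ has a shadow $b_i$ for each $i\in[3]$. The $b_i$ have different neighborhoods on $C$, so they are distinct. If $b_i$ is on the line through $t_i,t_{i+1}$, then it is on neither side of $t_{i-1}$, and hence it is on the port of $t_{i-1}$. Likewise, if $b_i$ is on the line through $t_{i-1},t_i$, then it is on the port of $t_{i+1}$.

By symmetry, assume that $\{t_2,t_3,b_2\}$ is a line. Then $\{t_3,t_4,b_3\}$ is a line, and the port of $t_2$ is $\{t_2,b_3,q\}$ for some $q$. This port is wild for $A+x-t_2$ by Claim~\ref{cl:1}, so $d_{A+x}(q)=3$ and $q\ne b_1$. Hence $\{t_1,t_2,b_1\}$ is a line and $b_1$ is on the port of $t_0$.

Let $A'=A+x-t_0-t_2+b_1$. Each of $t_0,t_2,b_1$ is full and has two neighbors in the current set when it is moved. The point $t_1$ has degree $1$ in $\Gamma[A']$, so the component of $b_1$ is not a cycle. No flat component is affected, and $C$ is destroyed. It follows that $A'$ is admissible.

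A point that is tight for $A'$ but not for $A+x$ must be $t_0$, $t_2$ or a neighbor of one of them. We have $d_{A'}(t_0)=d_{A'}(t_2)=3$. The neighbors of $t_2$ outside $A'$ are $b_2,b_3,q$. The first two are not adjacent to $t_0$, so they are not tight. Any remaining candidate is adjacent to $t_0$ and not to $t_2$. It lies either on a side of $t_0$, or on the port of $t_0$, where it gains the neighbor $b_1$. In both cases it is not tight, by~\eqref{e:deg}. So only $q$ can become tight, and then its port $\{t_2,b_3,q\}$ is not wild. Thus $A'$ has fewer than $w$ wild lines, a contradiction. This proves Claim~\ref{cl:2}.

\medskip
Fix a best set $A_0$. Consider sequences $x_1,t_1,\ldots,x_k,t_k$, with $A_j=A_{j-1}+x_j-t_j$, such that
\begin{itemize}
\item $x_j$ is full, is tight for $A_{j-1}$, and closes a path $P_j$;
\item $P_1,\ldots,P_k$ are distinct components of $A_0$;
\item $x_1$ lies on a wild line of $A_0$, and for $j<k$ the point $x_{j+1}\ne t_j$ lies on the port of $t_j$;
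\item $t_j$ is an allowed point of $P_j$ with respect to $A_{j-1}$ and $x_j$.
\end{itemize}
By Claims~\ref{cl:1} and~\ref{cl:2}, such sequences exist and all $A_j$ are best. Take a longest one. Put $C_j=P_j+x_j$ and $Q_j=C_j-t_j$. The components of $A_k$ are those of $A_0$, with each $P_j$ replaced by $Q_j$. A line meets at most one component, and for $j<k$ the port of $t_j$ is also the port of $x_{j+1}$. Therefore
\begin{equation}\label{e:three}
\parbox{0.85\textwidth}{\em for $j<k$, each line through $t_j$ has exactly one point in $A_k$. These three points are the two ends of $Q_j$ and the point $x_{j+1}$ of $Q_{j+1}$.}
\end{equation}

By Claim~\ref{cl:1}, the port of $t_k$ contains a full point $x\ne t_k$ that is tight for $A_k$.

\begin{claim}\label{cl:3}
We have $k\ge2$, and $C_{k-1}$ is a triangle. The point $x$ closes $Q_{k-1}$ and lies on a side of $t_{k-1}$, and $t_k$ is an end of $P_k$.
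\end{claim}

The sequence cannot be extended, so $x$ closes some $Q_i$. If $i=k$, then $C_k$ lies in a tetrahedron by Lemma~\ref{l:two}(a), contrary to Claim~\ref{cl:1}. So $i<k$. Let $e_1,e_2$ be the ends of $Q_i$. By~\eqref{e:three}, $x$ is none of the $t_j$, and $x$ is not adjacent to $t_j$ for $i<j<k$.

Suppose that $x$ is not adjacent to $t_i$. Then $t_i$ is tight for the extremal set $A_k+x-e_1$, but its neighbors $e_2$ and $x_{i+1}$ are in different components. This contradicts Lemma~\ref{l:ext}(b). So $x$ is adjacent to $t_i$. It is not adjacent to $x_{i+1}$, and so it lies on a side of $t_i$, say $\{t_i,e_1,x\}$. The neighbors of $x$ in $A_{i-1}+x_i$ are exactly $e_1,t_i,e_2$ and $t_k$, and $t_k$ lies in the path component $P_k$. Thus $x$ is a shadow of $t_i$. Since $t_i$ is allowed, $C_i$ is a triangle.

Let $A'=A_k-x_{i+1}-e_2+t_i+x$. Then $|A'|=|A_k|$, and the component $e_1e_2$ is replaced by the flat component $\{t_i,e_1,x\}$. Hence
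$$\Phi(A')-\Phi(A_k)=d_{A_k}(x_{i+1})+1-3+1=d_{A_k}(x_{i+1})-1.$$
It follows that $x_{i+1}$ is an end of $Q_{i+1}$ and $\Phi(A')=\Phi(A_k)$. In particular, $t_{i+1}$ is adjacent to $x_{i+1}$, so it is an end of $P_{i+1}$.

Suppose $k>i+1$. The point $t_{i+1}$ is adjacent neither to $x$ nor to $t_i$. So by~\eqref{e:three} it has exactly two neighbors in $A'$, one on the path $Q_{i+1}-x_{i+1}$ and one on the path $Q_{i+2}$. Then $\Phi(A'+t_{i+1})=\Phi(A_k)$ and $\Psi(A'+t_{i+1})=\Psi(A_k)+3-2$, a contradiction. So $k=i+1$, which proves Claim~\ref{cl:3}.

\medskip
Replacing $t_k$ by any allowed point of $P_k$ again gives a longest sequence. By Claim~\ref{cl:3}, no inner point of $P_k$ is allowed. Hence both ends $a,a'$ of $P_k$ are allowed: by definition if $C_k$ is a triangle, and by Claim~\ref{cl:2} otherwise. Let $Q_{k-1}=e_1e_2$. Applying Claim~\ref{cl:3} with $t_k=a$ and with $t_k=a'$, we find full points $b,b'$ on sides of $t_{k-1}$ whose neighborhoods in $A_{k-1}+x_k$ are $\{e_1,e_2,a\}$ and $\{e_1,e_2,a'\}$, respectively.

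As $b\ne b'$, we may assume that these sides are $\{t_{k-1},e_1,b\}$ and $\{t_{k-1},e_2,b'\}$. Each line through $b$ contains one of $e_1,e_2,a$, so a common line of $b$ and $b'$ would contain $e_1$ or $e_2$. This is impossible, since $b$ and $b'$ are full. Thus they are not adjacent. Now $b'$ is tight for the extremal set $A_{k-1}+x_k-a+b-e_1$, and its neighbors $e_2$ and $a'$ are in different components. This contradicts Lemma~\ref{l:ext}(b). \qed

\section{Critical graphs with marked triangles}

The lemmas in this section rest on the following bound.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{t:KY}
Every $4$-critical graph with $n$ vertices has at least $(5n-2)/3$ edges.
\end{theorem}

A {\em marked graph} is a graph of maximum degree at most $4$ together with a family of vertex-disjoint {\em marked triangles}, such that every vertex of degree $4$ is in a marked triangle and no marked triangle has two vertices of degree $4$. A marked triangle is {\em heavy} if it has a vertex of degree $4$, and {\em light} otherwise. If $u$ is a vertex of degree $3$ in a marked triangle, then $u^*$ denotes its neighbor outside this triangle.

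\begin{lemma}\label{l:closed}
Let $K$ be a $4$-critical subgraph of a marked graph $H$. Then\\
(a) every marked triangle meeting $K$ is a subgraph of $K$, so $K$ is a marked graph;\\
(b) at most four vertices of $K$ lie outside the triangles that are heavy in $K$;\\
(c) $K$ is induced, and at most one edge of $H$ leaves $V(K)$. The end in $K$ of such an edge has degree $4$ in $H$ and lies in a triangle that is light in $K$.
\end{lemma}

\noindent{\bf Proof.} A vertex of $K$ that has degree $3$ in $H$ has all its edges in $K$. A vertex of $K$ that has degree $4$ in $H$ has at least one edge of its marked triangle in $K$. This gives (a). If $K$ has $n$ vertices, $h$ of them of degree $4$, then $(3n+h)/2\ge(5n-2)/3$ by Theorem~\ref{t:KY}. So $n\le3h+4$, which is (b).

A vertex whose degree is smaller in $K$ than in $H$ has degrees $3$ and $4$ there, and its marked triangle is light in $K$. By (b), there is at most one light triangle in $K$, and hence at most one such vertex. This gives (c). \qed

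\begin{lemma}\label{l:diamond}
If a $4$-critical marked graph has a vertex of degree $4$, then it has a marked triangle $tpq$ in which $t$ has degree $4$ and $p^*=q^*$.
\end{lemma}

\noindent{\bf Proof.} Let $K$ be a counterexample with the fewest vertices. Let $t$ be any vertex of degree $4$, and let $tpq$ be its marked triangle. A $3$-coloring of $K-p-q$ in which $p^*$ and $q^*$ get different colors extends to $K$. So $p^*q^*\notin E(K)$, and the marked graph $K-p-q+p^*q^*$ has a $4$-critical subgraph that contains the edge $p^*q^*$. Let $S$ be its vertex set. Then $t\notin S$, and by Lemma~\ref{l:closed}(c) at most one edge of $K-p-q$ leaves $S$.

Put $U=S\cup\{t,p,q\}$ and $R=V(K)\setminus U$. Every marked triangle meeting $U$ lies in $U$. The vertex $t$ has at most one neighbor in $S$, so $R\ne\emptyset$. At most three edges join $U$ to $R$: at most two at $t$ and at most one at $S$.

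We use the standard argument for small edge cuts in critical graphs. Take any $3$-colorings of $K[U]$ and $K[R]$, and try to combine them by permuting the colors on $R$. Each edge between $U$ and $R$ forbids two of the six permutations. So there are exactly three such edges, and they forbid disjoint sets of permutations. Two of them are incident with $t$, and the third with a vertex $t_1\in S$ of degree $4$. Two edges forbid disjoint sets only if their ends have equal colors on exactly one side of the cut. It follows that the three ends in $R$ have distinct colors, and that $t$ and $t_1$ have the same color in every $3$-coloring of $K[U]$.

Suppose $|R|>3$. Replace $K[R]$ by a new triangle, and attach the three edges to its three vertices. The resulting marked graph is not $3$-colorable. A $4$-critical subgraph of it contains a new vertex, hence all new vertices with their edges, and hence the triangle $tpq$. So $t$ has degree $4$ in it. By minimality, this subgraph has a heavy triangle whose two vertices of degree $3$ have a common neighbor outside the triangle. This neighbor is not new, since each new vertex has only one neighbor in $U$. So $K$ is not a counterexample.

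Thus $|R|=3$. Then $R$ is a triangle of vertices of degree $3$, two of them adjacent to $t$ and one to $t_1$. It is disjoint from the heavy triangles, and it is a component of the subgraph induced by the vertices of degree $3$. The same argument with $t_1$ in place of $t$ gives another such component $R_1$, which differs from $R$ because it contains two neighbors of $t_1$. The six vertices of $R\cup R_1$ contradict Lemma~\ref{l:closed}(b). \qed

\medskip
The {\em cells} of a marked graph are its marked triangles and its edges that are not in marked triangles.

\begin{lemma}\label{l:str}
Let $K$ be a $4$-critical marked graph.\\
(a) Two vertices of degree $3$ in different marked triangles are not adjacent.\\
(b) If $u,v$ are vertices of degree $3$ in the same marked triangle, then $u^*=v^*$ or one of $u^*,v^*$ has degree $4$.\\
(c) If all marked triangles are heavy, then the cells can be $3$-colored so that cells with a common vertex get different colors.
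\end{lemma}

\noindent{\bf Proof.} We use induction on $|V(K)|$. If there is no vertex of degree $4$, then $K=K_4$ by Lemma~\ref{l:closed}(b), and all three statements hold.

Otherwise take $tpq$ from Lemma~\ref{l:diamond}, and put $z=p^*=q^*$. The edges $zp$ and $zq$ are cells, so $z$ is not a vertex of degree $3$ in a marked triangle. Since $K\ne K_4$, the vertices $t$ and $z$ are not adjacent. They have the same color in every $3$-coloring of $K[\{t,p,q,z\}]$, so by criticality their only common neighbors are $p$ and $q$. Delete $p$ and $q$, and merge $t$ into $z$. This gives a smaller marked graph $K'$ in which all remaining vertices keep their degrees. It is $4$-critical, because $K'$ with any set of edges deleted is $3$-colorable exactly when $K$ with the corresponding edges deleted is.

To recover $K$ from $K'$, we move two one-edge cells from $z$ to $t$ and add the cells $tpq$, $zp$ and $zq$. Since $t$ has degree $4$, this preserves (a) and (b). For (c), give $zp$ and $zq$ the colors of the two moved cells, and give $tpq$ the third color. \qed

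\section{Bipartite subcubic graphs}

In this section we prove Theorem~\ref{t:main}. Every bipartite subcubic graph is a subgraph of a cubic bipartite graph, and an injective edge-coloring restricts to subgraphs. So we may assume that $G$ is cubic and connected, and we use the notation of Section~2.

One graph needs separate treatment. Let $G_0$ consist of the $4$-cycles $Z_i=x_iy_ix_i'y_i'$ and the matchings $M_i=\{y_ix_{i+1},y_i'x_{i+1}'\}$, for $i\in\mathbb Z_3$. Use one color on the paths $x_0y_0x_0'$ and $y_1x_1'y_1'$, and a second color on $x_2y_2x_2'$. For each $i$, use a further color on $M_{i+1}$ and the two remaining edges of $Z_i$. This shows that $\inj(G_0)\le5$, so we assume $G\ne G_0$.

\subsection{Obstacles}

Let $A$ be an admissible set without wild lines, as given by Lemma~\ref{l:wild}. Put $B=X\setminus A$, and let $H$ be the simple graph underlying $\Gamma[B]$. By Lemma~\ref{l:ext}(b), $H$ has maximum degree at most $4$, and its vertices of degree $4$ are exactly the full tight points. Mark every line contained in $B$. By~\eqref{e:disj} and the absence of wild lines, $H$ is a marked graph. We call its $4$-critical subgraphs {\em obstacles}, and we choose $A$ so that there are as few obstacles as possible.

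\begin{lemma}\label{l:simple}
No two points of an obstacle lie on two common lines.
\end{lemma}

\noindent{\bf Proof.} Suppose that points $u,v$ of an obstacle $K$ do. Each of them has at least three distinct neighbors in $B$. So both are tight and have degree $3$ in $K$. Their ports are marked triangles of $K$, and by Lemma~\ref{l:str}(a) they are the same line $\{u,v,t\}$. The other common line is a side $\{u,v,e\}$. Hence $u$ and $v$ close the same path $P$, with ends $e$ and $e'$, and their other sides are $\{u,e',u^*\}$ and $\{v,e',v^*\}$. By Lemma~\ref{l:two}(b), neither $u^*$ nor $v^*$ is a full tight point. So $u^*=v^*$ by Lemma~\ref{l:str}(b). Call this point $b$. Let $f$ be the neighbor of $e'$ on $P$, and let $\{e',f,c\}$ be the third line through $e'$.

The set $A'=A+u-e'$ is extremal. In passing from $A$ to $A'$, the count $\mu$ loses only the pair $uv$ and gains the pair $e'b$. So $A'$ is admissible. A new tight point must be one of $e',b,v,c$. The first three are not full, and $c$ is not a full tight point because it lies on a side of $e'$. So $A'$ has no wild lines. The obstacle $K$ has disappeared, and by the choice of $A$ there is a new obstacle $K'$. It contains $e'$, and hence the port $\{v,e',b\}$ of $e'$.

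Now $b$ has three distinct neighbors in $K'$ and shares two lines with $e'$, so it is tight for $A'$. It closes the path with ends $u$ and $f$, so its third line is a side $\{b,f,z\}$. In $K'$ we have $(e')^*=c$, $b^*=z$ and $v^*=t$. The points $c$ and $z$ are not full tight points of $A'$, by Lemma~\ref{l:two}(b). The point $t$ is not tight for $A'$, since it has no port. Indeed, the only line through $t$ that avoids $A$ is $\{u,v,t\}$, and the only line that avoids $A'$ but not $A$ is $\{v,e',b\}$. So Lemma~\ref{l:str}(b) gives $c=z=t$. We have found the six lines
$$\{u,v,t\},\quad\{u,v,e\},\quad\{t,f,e'\},\quad\{t,f,b\},\quad\{e',b,u\},\quad\{e',b,v\}.$$
The point $t$ is tight for the extremal set $A+u-f$, with neighbors $u$ and $e'$. These two points are therefore the ends of the path $P+u-f$. As they are adjacent, $P=e'f$ and $f=e$. But then $G=G_0$, a contradiction. \qed

\medskip
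Obstacles are $2$-connected, so by Lemma~\ref{l:closed}(c) they are pairwise disjoint. An edge of $H$ between two obstacles would join two full tight points. Its line would be a side or a wild line, and both are impossible. So distinct obstacles are not adjacent.

\subsection{The coloring}

\noindent{\bf Proof of Theorem~\ref{t:main}.} To {\em give a color to a point} means to give this color to all three edges of $G$ at the point. By~\eqref{e:conf}, giving different colors to adjacent points creates no conflict between their edges. We color $G$ in three steps.

\medskip\noindent
{\bf Step 1: the edges at $B$.} We use the colors $1,2,3$. The points of $B$ outside the obstacles induce a $3$-colorable subgraph of $H$. Give them colors according to a proper $3$-coloring. Then consider each obstacle $K$.

\smallskip
{\em Case 1: $K$ has a light triangle $\ell=\{u_1,u_2,u_3\}$.} Give colors to the other points of $K$ according to a proper $3$-coloring of $K-\ell$. Choose colors $\alpha_i,\alpha_i'$ for $i\in[3]$, both different from the color of $u_i^*$, so that $\alpha_i\ne\alpha_j'$ whenever $i\ne j$. This is a list coloring of a $6$-cycle from lists of size $2$, so it exists~\cite{ERT}. Color $u_i\ell$ with $\alpha_i$, and color the other two edges at $u_i$ with $\alpha_i'$. By Lemma~\ref{l:simple}, $\ell$ is the only common line of $u_i$ and $u_j$. So by~\eqref{e:conf} the coloring of the edges at $K$ is injective.

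By Lemma~\ref{l:closed}, at most one edge of $H$ leaves $K$, and it joins some $u_i$ to a point $z$ outside the obstacles. At most two colors occur at $u_i$. Permute the colors on the edges at $K$ so that the color of $z$ is not among them.

\smallskip
{\em Case 2: all marked triangles of $K$ are heavy.} Then $K$ is a component of $H$ by Lemma~\ref{l:closed}(c). By Lemma~\ref{l:simple}, the cells of $K$ correspond bijectively to the lines with at least two points in $K$. Color these lines by Lemma~\ref{l:str}(c). For each such line $y$ and each point $x\in y$ of $K$, give $xy$ the color of $y$. Color the remaining edges at $K$ so that the three edges at each point get distinct colors. If $x,x'\in V(K)$ are distinct points of a line $y'$ and $y\ne y'$ is a line through $x$, then $x'y'$ has the color of $xy'$, which differs from the color of $xy$. So this coloring is injective. We are still free to permute the colors on the edges at $K$.

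\medskip\noindent
{\bf Step 2: the components of $A$ that are not bad cycles.} By Lemma~\ref{l:ext}(a), each of them is bipartite or flat. Give the points of a bipartite component the colors $4$ and $5$ according to a proper $2$-coloring. For a flat component forming a line $\ell$, color the three edges at $\ell$ with $4$, and color the other six edges at its points with $5$. No other line contains two of these points, so no conflict arises.

\medskip\noindent
{\bf Step 3: the bad cycles.} Each bad cycle is a triangle $t_1t_2t_3$ of full points. Fix a tetrahedron $\{t_1,t_2,t_3,t_4\}$ containing it, and let $\ell_{ij}=\{t_i,t_j,b_{ij}\}$ be the line through $t_i$ and $t_j$. These six lines are distinct, and $t_4$ and all $b_{ij}$ belong to $B$. By~\eqref{e:deg}, the points $b_{12},b_{13},b_{23}$ have degree at most $2$ in $H$. So they are not in obstacles, and each of them was given a single color in Step~1.

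For $\{i,j,k\}=[3]$, call $i$ {\em free} if some color in $[3]$ differs from the colors of the points $b_{ij},b_{ik}$ and from the color of the edge $b_{i4}\ell_{i4}$. We first arrange that every bad cycle has a free index.

Suppose that a bad cycle has none. Then $b_{12},b_{13},b_{23}$ have distinct colors, and each edge $b_{i4}\ell_{i4}$ has the color of $b_{jk}$. The edge $t_4\ell_{i4}$ conflicts with $b_{j4}\ell_{j4}$ and $b_{k4}\ell_{k4}$, so it also has the color of $b_{jk}$. Thus three colors occur at $t_4$, and $t_4$ lies in an obstacle $K$ from Case~2. Moreover, this failure happens for only one of the six permutations of the colors at $K$. The point $t_4$ is in no marked triangle, and it determines the bad cycle. So by Lemma~\ref{l:closed}(b), at most four permutations are excluded for $K$. Choose one of the others for each such $K$. Now every bad cycle has a free index.

Consider a bad cycle, and say that $1$ is free, with color $\gamma$. Color as follows, overwriting the color of $t_4\ell_{14}$:
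$$
\begin{array}{ll}
\mbox{color }4:& t_2\ell_{12},\ t_2\ell_{24},\ t_3\ell_{13},\ t_3\ell_{34};\\
\mbox{color }5:& t_2\ell_{23},\ t_3\ell_{23},\ t_1\ell_{14},\ t_4\ell_{14};\\
\mbox{color }\gamma:& t_1\ell_{12},\ t_1\ell_{13}.
\end{array}
$$
By~\eqref{e:conf}, no two edges in the same row conflict. Every neighbor of $t_1,\ldots,t_4$ outside the tetrahedron is one of the $b_{ij}$. Such a point is not in $A$. It is not the fourth point of another bad cycle either, since that point has neighbors in $A$ only on its own cycle. So the colors $4$ and $5$ cause no conflicts. Finally, an edge with a color in $[3]$ that conflicts with $t_1\ell_{12}$ or $t_1\ell_{13}$ is incident with $b_{12}$ or $b_{13}$, or is $b_{14}\ell_{14}$. None of these has color $\gamma$.

Doing this for every bad cycle completes an injective edge-coloring of $G$ with five colors. \qed

\section{Large induced star forests}

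\noindent{\bf Proof of Theorem~\ref{t:forest}.} The case $\Delta=1$ is trivial, so let $\Delta\ge2$. Among the induced star forests of $G$ without isolated vertices, choose $F$ with the most edges and, subject to this, the most components. Call a component {\em large} if it has at least two edges. Let $Z$ be the set of vertices outside $F$ with no neighbor in $F$. By maximality, $Z$ is independent. Writing $f(y)=|N(y)\cap Z|$, we get
\begin{equation}\label{e:sum}
2m=\sum_{y\notin Z}\bigl(d(y)+f(y)\bigr).
\end{equation}

Call $y\notin V(F)$ {\em private} if it has exactly one neighbor $u$ in $F$. Then $u$ is a leaf of a large component, since otherwise $y$ could be added to $F$. Let this component have $s$ edges, and let $P(u)$ be the set of private neighbors of $u$. The set $P(u)\cup Z$ is independent, since otherwise we could delete $u$ and add a new one-edge component. In particular, $f(y)=0$ for private $y$. We can also replace the component of $u$ by the star with center $u$ whose leaves are the old center and the vertices of $P(u)$. Hence $|P(u)|\le s-1$.

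For $u\in V(F)$, let $\lambda(u)$ be $0$ if $u$ is in a one-edge component, $1$ if $u$ is a leaf of a large component, and $s-1$ if $u$ is the center of a large component with $s$ edges. We claim that every $y\notin V(F)$ satisfies
\begin{equation}\label{e:f}
f(y)\le\sum_{u\in N(y)\cap V(F)}\lambda(u).
\end{equation}
To see this, start a new star with center $y$ and leaves $N(y)\cap Z$, and consider each component adjacent to $y$. If it has one edge, or if its center is adjacent to $y$, keep just one neighbor of $y$ from it and make this a leaf of the new star. Otherwise delete its leaves that are adjacent to $y$. After discarding isolated vertices, we have an induced star forest, and the maximality of $F$ gives~\eqref{e:f}.

Now distribute the sum~\eqref{e:sum} among the components of $F$. Each vertex of $F$ charges $\Delta$ to its component, and each private vertex charges $\Delta$ to the component of its neighbor in $F$. Every other vertex $y\notin Z$ has at least two neighbors in $F$. For each such neighbor $u$, it charges $\Delta/2+\lambda(u)$ to the component of $u$. By~\eqref{e:f}, the total charge is at least $2m$.

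A one-edge component receives at most $2\Delta+2(\Delta-1)\Delta/2=\Delta(\Delta+1)$. A component with $s\ge2$ edges receives at most
$$(s+1)\Delta+(\Delta-s)\Bigl(\frac\Delta2+s-1\Bigr)+s\Bigl((s-1)\Delta+(\Delta-s)\Bigl(\frac\Delta2+1\Bigr)\Bigr).$$
Subtracting this from $s\Delta(\Delta+1)$ leaves
$$(s-1)\Delta+(\Delta-s)\Bigl(\frac{(s-1)\Delta}{2}-2s+1\Bigr).$$
If $\Delta\ge4$, then the last factor is at least $-1$, so the expression is positive. It is also positive if $s=\Delta$, and if $\Delta=3$ and $s=2$. Hence $2m\le\Delta(\Delta+1)|E(F)|$. \qed

\section{Concluding remarks}

1. The proof of Theorem~\ref{t:main} splits the colors into two groups and permutes colors on obstacles, so it does not apply to list coloring. We do not know whether lists of size $5$ suffice for bipartite subcubic graphs.

\medskip\noindent
2. Conjecture~\ref{c:TW} remains open. A natural next step is to prove Theorem~\ref{t:forest} for arbitrary nonnegative edge weights. By linear programming duality, this is the fractional version of the conjecture.

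\end{document}
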